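\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\tens}{\otimes}
\newcommand{\la}{\mathbin{\triangleright}}
\newcommand{\ra}{\mathbin{\triangleleft}}
\newcommand{\cobicross}{\mathbin{\triangleright\!\!\!\blacktriangleleft}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large GROUP FACTORISATIONS AND THE TWISTED $R$-MATRIX}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf ABSTRACT} We give a short proof of the theorem of Beggs, Gould
and Majid that, for the bicrossproduct $H$ of a finite group factorisation
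$X=GM$, the quantum double $D(H)$ is a cocycle twist of $D(X)$. The cocycle is
one of two factors of an $R$-matrix of $D(X)$, and the two legs of the twisted
$R$-matrix are copies of $H^{*\op}$ and $H$. The quasitriangularity axioms then
supply the coproducts and the cross relations. The proof works over any field
and yields the original isomorphism, cocycle and quasitriangular structure. We
also show that the cocycle is a coboundary only when $M$ is trivial, and we
recover the description of $D(H)$-modules as bicrossed bimodules.
\end{quote}

\section{INTRODUCTION}

A factorisation $X=GM$ of a finite group determines a bicrossproduct Hopf
algebra $H=kM\cobicross k(G)$, by a construction found in the work of Takeuchi
\cite{Tak} and Majid \cite{Ma:phy}. Although $H$ is usually very different
from the group algebra $kX$, their quantum doubles \cite{Dri} are closely
related. Beggs, Gould and Majid \cite[Section~5]{BGM} wrote down a 2-cocycle
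$F$ for $D(X)$ and an isomorphism $\psi$ of quasitriangular Hopf algebras from
$D(H)$ to the twist of $D(X)$ by $F$. They also showed that $F$ is not a
coboundary when both factors are non-trivial. Our purpose is to give a simpler
proof of this theorem, with the same $F$ and $\psi$.

The original proof computes the two coadjoint actions and from them the
product of $D(H)$. It then checks, by three separate calculations, that $\psi$
respects products, coproducts and $R$-matrices. A second proof, due to Natale
\cite{Nat} and resting on work of Schauenburg \cite{Sch:cen,Sch:kac} (see also
Ostrik \cite{Ost}), constructs a monoidal equivalence between $H$-modules and
certain bimodules in $X$-graded vector spaces. It then invokes the invariance
of the monoidal centre under passage to bimodules, and a reconstruction theorem
for the existence of a twist. This covers extensions with cocycles as well, but
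does not exhibit $F$ or $\psi$. Recently Li \cite{Li} has constructed an
isomorphism of Yetter--Drinfeld categories for a much larger class of partial
duals, by direct diagrammatic verification.

Here we begin from $D(X)$ instead, and look only at the twisted $R$-matrix. It
takes one line to compute, since $F$ is a right factor of the untwisted one.
Its legs visibly multiply as $H^{*\op}$ and $H$ do, and this forces the rest of
the structure. In particular, we never compute the coadjoint actions or the
twisted coproduct, and we need neither the multiplication table of $D(H)$ nor
any category theory. Beyond the standard definitions, the only result quoted is
that a cocycle twist of a quasitriangular Hopf algebra is again one.

The general ideas used have earlier sources. Obtaining cocycles by factorising
the $R$-matrix of a double is a technique from the theory of Yangians and
quantum affine algebras: see Enriquez and Felder \cite{EF}, Ding, Khoroshkin
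and Pakuliak \cite{DKP}, and \cite[Section~2.1]{EKP}. That the legs of an
$R$-matrix generate an image of a quantum double is due to Radford \cite{Rad},
following Drinfeld; Lemma~\ref{rec} is a form of this, and we include its
proof. Etingof and Kazhdan \cite[Section~4]{EK} recognise a twisted algebra as
a double through its $R$-matrix in their quantisation of Lie bialgebras.
Cocycles of the same shape as $F$ also occur in the work of Lu, Yan and Zhu
\cite{LYZ}. What we have not found in the literature is the use of these ideas
to prove the theorem of \cite{BGM}, through formula (\ref{Rtilde}) below.

The paper is arranged as follows. Section~2 contains the criterion for
recognising a double, and Section~3 proves the theorem. Section~4, which is
not needed for the proof, deduces the cross relations and the representation
theory of $D(H)$. The self-duality results of \cite{BGM} are independent of
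the theorem and are not discussed.

\subsection*{Preliminaries}

We work over an arbitrary field $k$. Let $X$ be a finite group with subgroups
$G,M$ such that multiplication $G\times M\to X$ is bijective. Taking inverses,
so is $M\times G\to X$. Throughout, $r,s,t\in M$, $u,v\in G$ and $x,y\in X$.
The equation
\[ su=(s\la u)(s\ra u),\qquad s\la u\in G,\quad s\ra u\in M, \]
defines a left action $\la$ and a right action $\ra$. Factorising $ev$ and
$s(tv)$ gives
\begin{equation}\label{match}
e\ra v=e,\qquad (st)\ra v=\big(s\ra(t\la v)\big)(t\ra v).
\end{equation}
The Hopf algebras $H=kM\cobicross k(G)$ and $H^*$ have dual bases
$s\tens\delta_u$ and $\delta_s\tens u$, with products
\begin{equation}\label{prod}
(s\tens\delta_u)(t\tens\delta_v)=\delta_{u,t\la v}\,(st\tens\delta_v),\qquad
(\delta_s\tens u)(\delta_t\tens v)=\delta_{s\ra u,t}\,(\delta_s\tens uv)
\end{equation}
and units $\sum_u e\tens\delta_u$ and $\sum_s\delta_s\tens e$. The coproduct
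of each is the transpose of the product of the other.

We write $\Delta h=\sum h_{(1)}\tens h_{(2)}$, and use the usual subscripts
for positions in a tensor product. A quasitriangular structure, or
$R$-matrix, on a Hopf algebra $A$ is an invertible $\CR\in A\tens A$ with
\begin{equation}\label{qt}
(\Delta\tens\id)\CR=\CR_{13}\CR_{23},\qquad
(\id\tens\Delta)\CR=\CR_{13}\CR_{12},\qquad
\CR\,\Delta(\cdot)=\Delta^{\op}(\cdot)\,\CR .
\end{equation}
If $\CR$ is one, so is $\CR_{21}^{-1}$. A 2-cocycle is an invertible
$F\in A\tens A$ with
\[ F_{23}\,(\id\tens\Delta)F=F_{12}\,(\Delta\tens\id)F,\qquad
(\epsilon\tens\id)F=(\id\tens\epsilon)F=1 . \]
It is a coboundary if $F\,\Delta\gamma=\gamma\tens\gamma$ for some invertible
$\gamma\in A$. For any 2-cocycle $F$, the algebra $A$ with coproduct
$F\Delta(\cdot)F^{-1}$ is a Hopf algebra $A^F$, the twist of $A$. If $\CR$ is
an $R$-matrix for $A$, then $F_{21}\CR F^{-1}$ is one for $A^F$; see
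\cite{Dri:qua} or \cite[Section~2.3]{Ma:book}.

Our conventions for doubles are those of \cite{BGM}. For a finite-dimensional
Hopf algebra $H$, the double $D(H)$ is the tensor product coalgebra
$H^*\tens H$ with
\begin{equation}\label{double}
(a\tens h)(b\tens g)=\sum\ang{b_{(1)},Sh_{(1)}}\;b_{(2)}a\tens h_{(2)}g\;
\ang{b_{(3)},h_{(3)}} .
\end{equation}
Its $R$-matrix is $R_{D(H)}=\sum_i(f^i\tens1)\tens(1\tens e_i)$, where $e_i$
and $f^i$ are dual bases of $H$ and $H^*$. The double $D(X)$ of $kX$ has basis
$\delta_x\tens y$, which we abbreviate to $\delta_xy$. The $\delta_x$ are
orthogonal idempotents with sum $1$, the elements of $X$ are group-like, and
\[ y\,\delta_x\,y^{-1}=\delta_{yxy^{-1}},\qquad
\Delta\delta_z=\sum_{xy=z}\delta_x\tens\delta_y,\qquad
R=\sum_x\delta_x\tens x . \]
As in \cite{BGM}, the $R$-matrix to be twisted is
$\bar R=R_{21}^{-1}=\sum_x x^{-1}\tens\delta_x$.

\section{Recognising a Quantum Double}

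In this section $H$ is any finite-dimensional Hopf algebra. The hypotheses on
$\alpha$ and $\beta$ below involve the product of $A$ and the element $\CR$,
but not the coproduct of $A$.

\begin{lemma}\label{rec}
Let $(A,\CR)$ be a quasitriangular Hopf algebra, and let
$\alpha:H^{*\op}\to A$ and $\beta:H\to A$ be unital algebra maps. Suppose that
$\CR=\sum_i\alpha(f^i)\tens\beta(e_i)$ and that
\[ \psi:H^*\tens H\to A,\qquad \psi(a\tens h)=\alpha(a)\beta(h), \]
is bijective. Then $\psi:D(H)\to A$ is a Hopf algebra isomorphism with
$(\psi\tens\psi)R_{D(H)}=\CR$.
\end{lemma}

\begin{proof}
Since $\psi$ is injective, so are $\alpha$ and $\beta$. The first two axioms
in (\ref{qt}) give
\begin{align*}
\sum\Delta\alpha(f^i)\tens\beta(e_i)
 &=\sum\alpha(f^i)\tens\alpha(f^j)\tens\beta(e_ie_j)
 =\sum(\alpha\tens\alpha)(\Delta f^i)\tens\beta(e_i),\\
\sum\alpha(f^i)\tens\Delta\beta(e_i)
 &=\sum\alpha(f^if^j)\tens\beta(e_i)\tens\beta(e_j)
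 =\sum\alpha(f^i)\tens(\beta\tens\beta)(\Delta e_i).
\end{align*}
By linear independence, $\alpha$ and $\beta$ respect coproducts, and hence so
does $\psi$. Now apply the third axiom to $\beta(h)$, and remove the injective
map $\beta$ from the second factor:
\[ \sum\beta(h_{(2)})\alpha(f^i)\tens h_{(1)}e_i
 =\sum\alpha(f^i)\beta(h_{(1)})\tens e_ih_{(2)} . \]
Therefore
\[ \sum\beta(h)\alpha(f^i)\tens e_i
 =\sum\beta(h_{(3)})\alpha(f^i)\tens(Sh_{(1)})h_{(2)}e_i
 =\sum\alpha(f^i)\beta(h_{(2)})\tens(Sh_{(1)})e_ih_{(3)} . \]
Pairing the second factor with $b\in H^*$ gives
\[ \beta(h)\alpha(b)=\sum\ang{b_{(1)},Sh_{(1)}}\,
\alpha(b_{(2)})\beta(h_{(2)})\,\ang{b_{(3)},h_{(3)}} . \]
On multiplying by $\alpha(a)$ on the left and $\beta(g)$ on the right, this
says that $\psi$ respects the product (\ref{double}). A linear bijection
respecting product and coproduct also respects unit, counit and antipode, as
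these are unique. The assertion about $R_{D(H)}$ is the hypothesis on $\CR$.
\end{proof}

\section{Twisting $D(X)$ into $D(H)$}

We return to $H=kM\cobicross k(G)$. Consider in $D(X)$ the characteristic
functions of the cosets $s^{-1}G$ and $Mu$,
\[ P_s=\sum_{x\in s^{-1}G}\delta_x,\qquad Q_u=\sum_{x\in Mu}\delta_x . \]
Each of the two families consists of orthogonal idempotents with sum $1$, and
\begin{equation}\label{PQ}
P_sQ_u=Q_uP_s=\delta_{s^{-1}u},\qquad
u^{-1}P_s=P_{s\ra u}\,u^{-1},\qquad
Q_{s\la u}\,(s\ra u)=(s\ra u)\,Q_u .
\end{equation}
These three relations express, in order, that $s^{-1}G\cap Mu=\{s^{-1}u\}$,
that $(su)^{-1}G=(s\ra u)^{-1}G$, and that $M(s\la u)(s\ra u)=Mu$. In this
notation the cocycle of \cite{BGM} is
\[ F=\sum_{x,t,v}\delta_x\tens t^{-1}\tens\delta_{tv}\tens e
 =\sum_s s\tens P_s . \]

\begin{propos}\label{coc}
The element $F$ is a 2-cocycle, and the twisted $R$-matrix is
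\begin{equation}\label{Rtilde}
\tilde R=F_{21}\bar RF^{-1}=\sum_{s,u}P_s\,u^{-1}\tens s\,Q_u .
\end{equation}
\end{propos}

\begin{proof}
The inverse of $F$ is $\sum_s s^{-1}\tens P_s$. The counit conditions hold
because $\sum_sP_s=1$ and $\epsilon(P_s)=\delta_{s,e}$. For $y\in s^{-1}G$, we
have $xy\in(ts)^{-1}G$ if and only if $sxs^{-1}\in t^{-1}G$. Thus
$(1\tens P_s)\Delta P_{ts}=s^{-1}P_ts\tens P_s$, and
\[ F_{23}\,(\id\tens\Delta)F=\sum_{s,t}ts\tens\big((s\tens P_s)\Delta P_{ts}\big)
 =\sum_{s,t}ts\tens P_ts\tens P_s=F_{12}\,(\Delta\tens\id)F . \]
Writing $x=s^{-1}u$ in the definition of $\bar R$, we find
\[ \bar R=\sum_{s,u}u^{-1}s\tens Q_uP_s=\Big(\sum_u u^{-1}\tens Q_u\Big)F . \]
Hence $\tilde R=F_{21}\sum_u u^{-1}\tens Q_u$, which is (\ref{Rtilde}).
\end{proof}

The isomorphism can now be read off from the two legs of (\ref{Rtilde}).

\begin{theorem}[Beggs--Gould--Majid]\label{main}
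The formula
\[ \psi(\delta_s\tens u\tens t\tens\delta_v)
 =\delta_{u^{-1}s^{-1}(t\la v)u}\tens u^{-1}(t\ra v) \]
defines a Hopf algebra isomorphism $\psi:D(H)\to D(X)^F$, and
$(\psi\tens\psi)R_{D(H)}=F_{21}R_{21}^{-1}F^{-1}$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{rec} to $(D(X)^F,\tilde R)$ and the linear maps
\[ \alpha(\delta_s\tens u)=u^{-1}P_s=P_{s\ra u}\,u^{-1},\qquad
 \beta(s\tens\delta_u)=(s\ra u)\,Q_u=Q_{s\la u}\,(s\ra u), \]
where the two forms of each agree by (\ref{PQ}). Replacing $s$ by $s\ra u$ in
(\ref{Rtilde}) gives
\[ \tilde R=\sum_{s,u}\alpha(\delta_s\tens u)\tens\beta(s\tens\delta_u). \]
Both maps are unital, since $\sum P_s=\sum Q_u=1$. To multiply, we choose the
forms which put the idempotents next to each other:
\begin{align*}
\alpha(\delta_t\tens v)\,\alpha(\delta_s\tens u)
 &=v^{-1}P_tP_{s\ra u}\,u^{-1}=\delta_{s\ra u,t}\,(uv)^{-1}P_s,\\
\beta(s\tens\delta_u)\,\beta(t\tens\delta_v)
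 &=(s\ra u)\,Q_uQ_{t\la v}\,(t\ra v)=\delta_{u,t\la v}\,\big((st)\ra v\big)\,Q_v,
\end{align*}
using (\ref{PQ}) and (\ref{match}). Comparing with (\ref{prod}), we see that
$\alpha$ and $\beta$ are algebra maps on $H^{*\op}$ and $H$. Finally,
\begin{equation}\label{psi}
\alpha(\delta_s\tens u)\,\beta(t\tens\delta_v)
 =u^{-1}P_sQ_{t\la v}\,(t\ra v)=u^{-1}\,\delta_{s^{-1}(t\la v)}\,(t\ra v),
\end{equation}
which is the basis element $\delta_xy$ displayed in the statement. By unique
factorisation, $y$ determines $u$ and $t\ra v$; then $uxu^{-1}$ determines $s$
and $t\la v$; and then $tv=(t\la v)(t\ra v)$ determines $t$ and $v$. So $\psi$
is an injection between two bases of size $|X|^2$, and is therefore bijective.
\end{proof}

It remains to show that the cocycle is non-trivial. The argument allows
$G=\{e\}$, so it gives slightly more than is stated in \cite{BGM}.

\begin{propos}\label{cob}
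The cocycle $F$ is a coboundary if and only if $M=\{e\}$.
\end{propos}

\begin{proof}
If $M=\{e\}$ then $F=1\tens1$. For the converse, let $\pi:D(X)\to kX$ be the
algebra map $\delta_xy\mapsto\delta_{x,e}\,y$. Then
$(\pi\tens\id)\Delta=(\pi\tens\id)\Delta^{\op}$, since both send $\delta_xy$
to $y\tens\delta_xy$. Suppose that $F\Delta\gamma=\gamma\tens\gamma$ with
$\gamma$ invertible. The right side is symmetric, so
$F\Delta\gamma=F_{21}\Delta^{\op}\gamma$. Applying $\pi\tens\id$ and cancelling
the invertible element $(\pi\tens\id)\Delta\gamma$ leaves
\[ \sum_s s\tens P_s=\sum_s\pi(P_s)\tens s=1\tens1 . \]
As every $P_s$ is non-zero, $M=\{e\}$.
\end{proof}

\begin{example}
Let $X=G\times M$ be abelian, with $M\ne\{e\}$. Then $D(X)$ is commutative, so
twisting leaves its coproduct unchanged, although $F$ is not a coboundary.
Thus Proposition~\ref{cob} is a statement about the cohomology class of $F$.
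Contrary to a passing remark in \cite{BGM}, it does not by itself exclude an
inner automorphism relating the two coproducts.
\end{example}

\section{Cross Relations, Representations and Braiding}

The multiplication table of $D(H)$, on which the proof in \cite{BGM} is based,
is now a consequence of the theorem.

\begin{corol}[{\cite[Proposition~3.2]{BGM}}]
Put $t'=t\ra(s\la u)^{-1}$, $v'=(s\la u)vu^{-1}$ and
$r=t'\ra v'=t\ra(vu^{-1})$. Then in $D(H)$,
\[ (1\tens t\tens\delta_v)(\delta_s\tens u\tens1)
 =\delta_{t'sr^{-1}}\tens(r\la u)\tens t'\tens\delta_{v'} . \]
\end{corol}

\begin{proof}
Since $u(s\ra u)^{-1}=s^{-1}(s\la u)$, the image of the left side under $\psi$
is
\[ (t\ra v)\,Q_vP_{s\ra u}\,u^{-1}=(t\ra v)u^{-1}\,\delta_{s^{-1}v'} . \]
By (\ref{psi}) and $(t'\la v')r=t'v'$, the image of the right side is
$(r\la u)^{-1}r\,\delta_{s^{-1}v'}$. The two agree because
$ru=(r\la u)(t\ra v)$.
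\end{proof}

A $D(X)$-module is a crossed $X$-module, that is, an $X$-graded space with an
action of $X$ such that the degrees obey $\|y\cdot w\|=y\|w\|y^{-1}$. A
bicrossed bimodule \cite{BGM} is a space graded by $M\times G$, with degrees
$(\ang w,|w|)$, carrying a left $M$-action and a right $G$-action such that,
for homogeneous $w$,
\begin{gather}
\ang{t\la w}=t\ang w(t\ra|w|)^{-1},\qquad |t\la w|=t\la|w|,\label{b1}\\
\ang{w\ra u}=\ang w\ra u,\qquad |w\ra u|=(\ang w\la u)^{-1}|w|u,\label{b2}\\
\big(t\ra(\ang w\la u)\big)\la(w\ra u)
 =(t\la w)\ra\big((t\ra|w|)\la u\big).\label{b3}
\end{gather}

\begin{corol}[{\cite[Propositions~4.1, 5.1 and 5.3]{BGM}}]
Crossed $X$-modules correspond bijectively to bicrossed bimodules by
\begin{equation}\label{dict}
\|w\|=\ang w^{-1}|w|,\qquad t\la w=(t\ra|w|)\cdot w,\qquad
w\ra u=u^{-1}\cdot w .
\end{equation}
These are exactly the $D(H)$-modules, with $t\tens\delta_v$ acting by
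$w\mapsto\delta_{v,|w|}\,t\la w$ and $\delta_s\tens u$ by
$w\mapsto\delta_{s,\ang w}\,w\ra u$. Their braiding is
\[ \Psi(w\tens w')=(\ang w\la w')\tens(w\ra|w'|). \]
If $D(X)$-modules are braided by $\bar R$, the correspondence is a braided
monoidal equivalence, with tensor structure
$c(w\tens w')=\big((\ang{w'}\ra|w|^{-1})\la w\big)\tens w'$.
\end{corol}

\begin{proof}
For a graded space with linear operators indexed by $M$ and $G$, (\ref{dict})
is a reversible change of notation. Put $s=\ang w$, $v=|w|$ and $r=t\ra v$.
The identities
\[ r(s^{-1}v)r^{-1}=(tsr^{-1})^{-1}(t\la v),\qquad
u^{-1}(s^{-1}v)u=(s\ra u)^{-1}(s\la u)^{-1}vu \]
show that (\ref{b1}) and (\ref{b2}) say $\|y\cdot w\|=y\|w\|y^{-1}$ for
$y\in M$ and $y\in G$ respectively. Given this, (\ref{match}) shows that $\la$
is an $M$-action exactly when $\cdot$ is, and the corresponding statement for
$G$ is clear. Condition (\ref{b3}) becomes
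\[ (r\ra u)\cdot(u^{-1}\cdot w)=(r\la u)^{-1}\cdot(r\cdot w). \]
This says that the operators obey the relations $ru=(r\la u)(r\ra u)$, in
other words that the two actions combine to an action of $X$.

By Theorem~\ref{main}, the $D(H)$-modules are the pull-backs of
$D(X)$-modules along $\psi$. Since $P_s$ and $Q_v$ project onto the subspaces
where $\ang w=s$ and $|w|=v$, the stated actions are those of $\beta$ and
$\alpha$. Acting by $R_{D(H)}$ and transposing then gives $\Psi$. Lastly, $c$
is the action of $F$. It therefore intertwines the two coproducts, is
compatible with associativity and units by the cocycle conditions, and
respects the braidings because $\tilde RF=F_{21}\bar R$.
\end{proof}

\end{document}
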